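# Large minors in expanders in one pass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chuzhoy and Nimavat, and independently Krivelevich and Nenadov, proved that a bounded-degree expander on $n$ vertices contains every graph with at most $cn/\log n$ vertices and edges as a minor. We prove this theorem, including its algorithmic part, from two short elementary lemmas. The proof never extracts or maintains an expanding subgraph. The algorithm visits each vertex once and runs at most one breadth-first search from it.

## 1. Introduction

Graphs are finite and simple, and logarithms are to base 2. Throughout, $G$ has $n\ge 2$ vertices. It is an *$\alpha$-expander* if at least $\alpha|S|$ edges leave every set $S$ of at most $n/2$ vertices. The *size* of a graph $H$ is $\|H\|=|V(H)|+|E(H)|$.

A *model* of $H$ in $G$ is a family of disjoint nonempty *branch sets* $B_u\subseteq V(G)$, one for each $u\in V(H)$. Each branch set must induce a connected subgraph, and some edge must join $B_u$ to $B_v$ whenever $uv\in E(H)$. The graph $H$ is a minor of $G$ exactly when such a model exists.

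The main theorem of Chuzhoy and Nimavat is the following.

**Theorem A** ([4, Theorem 1.1]). *There is a constant $c^*$ such that the following holds for all $0<\alpha<1$ and $d\ge1$. If $G$ is an $n$-vertex $\alpha$-expander with maximum degree at most $d$, and*
$$\|H\|\le \frac{n}{c^*\log n}\Big(\frac{\alpha}{d}\Big)^{c^*},$$
*then $H$ is a minor of $G$. Moreover, a randomized algorithm finds a model of $H$ with high probability in time $\mathrm{poly}(n)\cdot(d/\alpha)^{O(\log(d/\alpha))}$.*

### Previous results

Kleinberg and Rubinfeld [5] had obtained the bound $\Omega(n/\log^{\kappa}n)$, with $\kappa$ depending on $\alpha$ and $d$. The order $n/\log n$ is best possible, as expanders of logarithmic girth show [4]. The proof of Theorem A in [4] uses path-of-sets systems, multicommodity flows and the local lemma.

Independently, Krivelevich and Nenadov [6, Theorem 8.1] obtained the stronger bound $\Omega(\alpha^2n/(d^2\log n))$, with a polynomial-time algorithm. Theirs is the simplest previous proof that I know. They later extended it to small-set expanders [7].

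Their proof follows the strategy of Alon, Seymour and Thomas [1] and Plotkin, Rao and Smith [8]. After reducing to graphs $H$ of maximum degree 3, it maintains a partition of $V(G)$ into a partial model, a free part, and a discarded part with few free neighbours. There are three moves:

- discard a branch set that is cut off from the free part;
- discard a non-expanding subset of the free part;
- add a branch set, using the small diameter of the free part.

The expansion of $G$ is then used to show that the discarded part stays small.

### What is new

We give a simpler proof, which also yields a slightly stronger statement.

**Theorem 1.** *Let $0<\alpha<1$, and let $G$ be an $n$-vertex $\alpha$-expander with maximum degree at most $d$ and average degree $\bar d$. Every graph $H$ with*
$$\|H\|\le\frac{\alpha^2\,n}{384\,d\,\bar d\,\log n}$$
*is a minor of $G$. Given $G$, $H$ and $\alpha$, a deterministic algorithm finds a model in time $O(\bar d n^2)$.*

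Since $\bar d\le d$ and $\alpha/d<1$, this implies all of Theorem A, with $c^*=384$. It also recovers the Krivelevich–Nenadov bound, with $d\bar d$ in place of $d^2$.

The simplifications over [6, 7] are these.

- **There is no discarded part.** Its boundary invariant and the argument bounding its size both disappear. We maintain only the partial model.
- **There is no pruning.** We never look for a non-expanding set. The unused vertices need not induce an expander, or even a connected graph.
- **Expansion is used once,** in a lemma about a fixed graph that mentions neither $H$ nor the algorithm.
- **The graph $H$ is embedded directly,** with no degree reduction, in one pass over $V(G)$.

### Sources of the ideas

The halving step in Lemma 2 is a known device for finding short paths in expanders; see, for example, Bucić and Montgomery [3]. Adding and dropping branch sets goes back to [1, 8].

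Lemma 3 adapts an extremal argument of Bousquet, Cames van Batenburg, Esperet, Joret and Micek [2]. They obtain complete minors from brambles of bounded radius, and they measure progress by the bramble elements that the model misses. The hypothesis of Lemma 3 is an instance of their depth-$r$ linkedness. Their result does not itself give Theorem A, since complete minors of bounded-degree graphs have only $O(\sqrt n)$ vertices.

The contribution here is a one-pass version of that argument for arbitrary $H$, and the observation that, together with halving, it proves the whole theorem. No outside result is used below.

## 2. The proof

For $X\subseteq V(G)$ and $S\subseteq V(G)\setminus X$, let $N_X^j(S)$ be the set of vertices at distance at most $j$ from $S$ in $G-X$. Call a vertex $x\notin X$ an *$r$-hub of $G-X$* if
$$|N_X^r(x)|>n/2 .$$
Here $n$ is always the number of vertices of $G$ itself.

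### Hubs survive the deletion of any small set

**Lemma 2.** *Let $G$ be as in Theorem 1. Put $t=\lfloor 4\bar d/\alpha\rfloor$ and $k=\lceil\log n\rceil$. If $|X|\le\alpha n/(8d)$, then $G-X$ has a $kt$-hub.*

*Proof.* Write $N^j$ for $N_X^j$. We first show that, for every $S\subseteq V(G)\setminus X$,
$$|S|>n/4\quad\Longrightarrow\quad |N^t(S)|>n/2. \tag{1}$$
Suppose this fails for $S$. Then each of $N^0(S),\dots,N^t(S)$ has size in $(n/4,n/2]$, so at least $\alpha n/4-d|X|\ge\alpha n/8$ edges of $G-X$ leave it. An edge of $G-X$ leaving $N^j(S)$ has its ends at distances $j$ and $j+1$ from $S$, so no edge is counted twice. Hence $|E(G)|\ge(t+1)\alpha n/8>\bar dn/2$, a contradiction.

Next we find sets $R_0,\dots,R_k\subseteq V(G)\setminus X$ with
$$|R_i|\le 2^{k-i}\qquad\text{and}\qquad |N^{it}(R_i)|>n/2 .$$
Since $|X|\le n/8$, we can take $R_0=V(G)\setminus X$. Given $R_i$ with $i<k$, split it into two parts of size at most $2^{k-i-1}$. One of them, which we call $R_{i+1}$, satisfies $|N^{it}(R_{i+1})|>n/4$. Applying (1) to $S=N^{it}(R_{i+1})$ gives $|N^{(i+1)t}(R_{i+1})|>n/2$.

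The set $R_k$ consists of a single vertex, and this vertex is a $kt$-hub. ∎

### Hubs give minors

**Lemma 3.** *Let $G$ and $H$ be any graphs, and let $r\ge1$ be an integer. Suppose that $G-X$ has an $r$-hub whenever $|X|\le|V(H)|+6r|E(H)|$. Then $H$ is a minor of $G$, and a model can be found in time $O(n(n+|E(G)|))$.*

*Proof.* We say "hub" for "$r$-hub". We maintain a set $U\subseteq V(H)$, initially empty, and a model $(B_u)_{u\in U}$ of $H[U]$ in which
$$|B_u|\le 1+3r\deg_H(u). \tag{2}$$
Let $X$ denote the union of the current branch sets. Summing (2) gives $|X|\le|V(H)|+6r|E(H)|$, so $G-X$ always has a hub.

Visit the vertices $x$ of $G$ once each, in any order, and stop as soon as $U=V(H)$. If $x$ is not a hub of the current graph $G-X$, do nothing. Otherwise compute $Z=N_X^{3r}(x)$ and perform two steps.

1. **Release.** Remove from $U$ every $u$ such that $B_u$ has no neighbour in $Z$. The vertices of these branch sets leave $X$.
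2. **Insert.** Choose any $v\in V(H)\setminus U$. For each neighbour $u\in U$ of $v$, take a path in $G[Z]$ of length at most $3r$ from $x$ to a neighbour of $B_u$. Let $B_v$ consist of $x$ and the vertices of these paths, and add $v$ to $U$.

The paths exist because every branch set that was not released has a neighbour in $Z$. The set $B_v$ is connected, has the required adjacencies, and satisfies (2). It lies in $Z$, so it is disjoint from the other branch sets. Thus we still have a model of $H[U]$.

*Neither step creates a new hub.* For insertion this is clear, since $X$ only grows. Suppose that a release shrinks $X$ to $X'$. No edge joins $Z$ to $X\setminus X'$, so a path of length at most $3r$ from $x$ in $G-X'$ cannot enter $X$. Hence $N_{X'}^{3r}(x)=Z$.

Now let $y$ be a hub of $G-X'$. The balls $N_{X'}^r(y)$ and $N_{X'}^r(x)$ each have more than $n/2$ vertices, so they intersect. Therefore
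$$N_{X'}^r(y)\subseteq N_{X'}^{3r}(x)=Z .$$
Since $Z$ avoids $X$, so does every path of length at most $r$ from $y$ in $G-X'$. Thus $y$ was already a hub of $G-X$, as claimed.

Just after its visit, $x$ is not a hub: either it was not one before, or it now lies in $X$. By the claim, it never becomes one later. Since a hub always exists, the algorithm must stop before it has visited every vertex. At that point $U=V(H)$, and we have a model of $H$.

For the running time, note that the hypothesis forces $|V(H)|+6r|E(H)|<n$. A visit needs at most one breadth-first search, one pass over the edges to find a neighbour in $Z$ for each branch set, and the tracing of search-tree paths of total length at most $3r\deg_H(v)<n$. So each visit takes time $O(n+|E(G)|)$. ∎

### Proof of Theorem 1

Let $r=kt$, with $k$ and $t$ as in Lemma 2. As $G$ is connected, $\bar d\ge1$. Also $k\le2\log n$, so $1\le r\le 8\bar d\log n/\alpha$. Therefore
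$$|V(H)|+6r|E(H)|\;\le\;6r\|H\|\;\le\;\frac{48\,\bar d\log n}{\alpha}\cdot\frac{\alpha^2n}{384\,d\,\bar d\log n}\;=\;\frac{\alpha n}{8d}.$$
By Lemma 2, the hypothesis of Lemma 3 holds. Lemma 3 then finds a model of $H$ in time $O(n(n+|E(G)|))=O(\bar dn^2)$. ∎

## 3. Two remarks

**The algorithm need not know $\alpha$.** It uses $\alpha$ only to choose $r$, and any model it returns is valid. One can therefore try $r=1,2,\dots$ until a run succeeds. For nonempty $H$ this takes at most $kt<n$ runs, so the total time is still polynomial in $n$.

**Vertex expansion.** The setting of [6] is vertex expansion with no degree bound, and the same proof covers it. Let $0<\varepsilon\le1$. Suppose only that every set $S$ with $n/4<|S|\le n/2$ has at least $\varepsilon|S|$ neighbours outside $S$.

If $|X|\le\varepsilon n/8$, then every such set disjoint from $X$ has more than $\varepsilon n/8$ outside neighbours in $G-X$. Hence (1) holds with $t=\lceil2/\varepsilon\rceil\le3/\varepsilon$. The halving step gives an $r$-hub of $G-X$ with $r=kt\le6\log n/\varepsilon$. By Lemma 3, $G$ contains as a minor every graph $H$ with
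$$\|H\|\le\frac{\varepsilon^2n}{288\log n}.$$

## References

[1] N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, *J. Amer. Math. Soc.* 3 (1990), 801–808.

[2] N. Bousquet, W. Cames van Batenburg, L. Esperet, G. Joret and P. Micek, Shallow brambles, *Discrete Math. Theor. Comput. Sci.* 27:3 (2025). arXiv:2502.04177.

[3] M. Bucić and R. Montgomery, Towards the Erdős–Gallai cycle decomposition conjecture, *Adv. Math.* 437 (2024). arXiv:2211.07689.

[4] J. Chuzhoy and R. Nimavat, Large minors in expanders, 2019. arXiv:1901.09349.

[5] J. Kleinberg and R. Rubinfeld, Short paths in expander graphs, *Proc. 37th FOCS* (1996), 86–95.

[6] M. Krivelevich, Expanders – how to find them, and what to find in them, in *Surveys in Combinatorics 2019*, Cambridge University Press. arXiv:1812.11562.

[7] M. Krivelevich and R. Nenadov, Minors in small-set expanders, *Proc. Amer. Math. Soc.* 154 (2026), 1407–1420. arXiv:2503.06826.

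[8] S. Plotkin, S. Rao and W. D. Smith, Shallow excluded minors and improved graph decompositions, *Proc. 5th SODA* (1994), 462–470.
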